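\documentclass{amsart}
\usepackage{amsthm,amssymb}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sy}[2]{[\,#1\mid #2\,]}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\ob}{\bar\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The last principal congruence link groups, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Goerner and Reid completed the list of principal congruence link complements in $S^3$ by deciding nine levels with a computer. We decide eight of the nine by hand, including the level that required an automatic structure.
\end{abstract}

\maketitle

\section{Introduction}

For a square-free integer $d>0$, write $O_d$ for the ring of integers of $\Q(\sqrt{-d})$. A non-zero ideal $I\subset O_d$ determines the \emph{principal congruence group}
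$$\Gamma(I)=\ker\{\PSL(2,O_d)\to\SL(2,O_d/I)/\pm\mathrm{Id}\}.$$
We call $\Gamma(I)$ a \emph{link group} if $\H^3/\Gamma(I)$ is homeomorphic to the complement of a link in $S^3$. Thurston asked which of these groups are link groups, and the answer was given in \cite{BGR}.

\begin{theorem}[Baker--Goerner--Reid]\label{main}
Put $\psi=\sqrt{-d}$. Then $\Gamma(I)$ is a link group exactly when $I$ or $\bar I$ is one of the following $48$ ideals.
\begin{enumerate}
\item $d=1$: $\id{2}$, $\id{2+\psi}$, $\id{(1+\psi)^3}$, $\id{3}$, $\id{3+\psi}$, $\id{3+2\psi}$, $\id{4+\psi}$.
\item $d=2$: $\id{1+\psi}$, $\id{2}$, $\id{2+\psi}$, $\id{1+2\psi}$, $\id{3+\psi}$.
\item $d=3$: $\id{2}$, $\id{3}$, $\id{\frac{5+\psi}2}$, $\id{3+\psi}$, $\id{\frac{7+\psi}2}$, $\id{4+\psi}$, $\id{\frac{9+\psi}2}$.
\item $d=5$: $\id{3,1+\psi}$.
\item $d=7$: $\id{\frac{1+\psi}2}$, $\id{2}$, $\id{\frac{3+\psi}2}$, $\id{\psi}$, $\id{1+\psi}$, $\id{\frac{5+\psi}2}$, $\id{2+\psi}$, $\id{\frac{7+\psi}2}$, $\id{\frac{1+3\psi}2}$.
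\item $d=11$: $\id{\frac{1+\psi}2}$, $\id{\frac{3+\psi}2}$, $\id{\frac{5+\psi}2}$.
\item $d=15$: $\id{2,\frac{1+\psi}2}$, $\id{3,\frac{3+\psi}2}$, $\id{\frac{1+\psi}2}$, $\id{5,\frac{5+\psi}2}$, $\id{\frac{3+\psi}2}$.
\item $d=19$: $\id{\frac{1+\psi}2}$.
\item $d=23$: $\id{2,\frac{1+\psi}2}$, $\id{3,\frac{1+\psi}2}$, $\id{4,\frac{3+\psi}2}$.
\item $d=31$: $\id{2,\frac{1+\psi}2}$, $\id{4,\frac{1+\psi}2}$, $\id{5,\frac{3+\psi}2}$.
\item $d=47$: $\id{2,\frac{1+\psi}2}$, $\id{3,\frac{1+\psi}2}$, $\id{4,\frac{1+\psi}2}$.
\item $d=71$: $\id{2,\frac{1+\psi}2}$.
\end{enumerate}
\end{theorem}

Earlier work \cite{BR1,BR2,Go} had reduced this theorem to nine levels. In \cite{BGR,BGR2}, eight of them are shown to give link groups by {\sc Magma} or SnapPy. The ninth is excluded by a two-hour computation of an automatic structure. We prove the following without a computer.

\begin{theorem}\label{main2}
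The group $\Gamma(I)$ is a link group in these cases:
\begin{enumerate}
\item $d=2$ and $I=\id{1\pm2\psi}$, $\id{3\pm\psi}$;
\item $d=7$ and $I=\id{\psi}$, $\id{\frac{5\pm\psi}2}$, $\id{2\pm\psi}$, $\id{\frac{7\pm\psi}2}$, $\id{\frac{1\pm3\psi}2}$.
\end{enumerate}
It is not a link group when $d=2$ and $I=\id{1\pm3\psi}$.
\end{theorem}

\emph{This falls short of a complete new proof of Theorem~\ref{main}.} We have not found a hand proof for the one remaining level, $(11,\id{\frac{5+\psi}2})$, and for it Theorem~\ref{main} still rests on the computation in \cite{BGR2}. Like \cite{BGR}, we also take as given the reduction to nine levels, which is itself computer-assisted. The proof of Theorem~\ref{main2} uses neither of these inputs.

The seven positive cases follow from a few identities between $2\times2$ matrices. We do not name all the meridians in advance and then simplify a presentation. Instead we choose most of them in the course of the argument, each time so that one more cusp subgroup falls into a fixed abelian group. The negative case is a curvature count on a planar surface. It shows only that the manifold is not a link complement, which is all that Theorem~\ref{main} needs; \cite{BGR} proves more, namely that the quotient by parabolics is infinite.

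Several ingredients are borrowed. Killing one parabolic per cusp in a group slightly larger than $\Gamma(I)$, and then applying the Poincar\'e conjecture, is the method of Baker and Reid \cite{BR1}. Rules \eqref{r2} and \eqref{r3} below are relations from the presentations of Cohn \cite{Co} and Swan \cite{Sw}. The planar surface comes from the proofs of the $6$-Theorem by Agol \cite{Ag} and Lackenby \cite{La}. Counting angles on its normal discs follows \cite{La} and Futer--Purcell \cite{FP}, and moving curvature between neighbouring cells is a standard device of combinatorial group theory.

\section{Preliminaries and techniques}

Complex conjugation identifies $\H^3/\Gamma(I)$ with $\H^3/\Gamma(\bar I)$, so we treat only one of $I$ and $\bar I$. We write $M$ for $\H^3/\Gamma(I)$ with its cusps truncated.

\subsection{Reducing to nine cases}

The following statement collects the earlier results \cite{BR1,BR2,Go} and the elimination of levels summarized in \cite[\S3]{BGR}.

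\begin{theorem}\label{old}
Theorem~\ref{main} holds for every pair $(d,I)$ other than those in Theorem~\ref{main2} and $(11,\id{\frac{5\pm\psi}2})$.
\end{theorem}

Thus Theorem~\ref{main} follows from Theorems~\ref{main2} and~\ref{old} together with the single quoted computation for $d=11$.

\subsection{Proving a case is not a link complement}

We use the following standard fact (compare \cite{Ag,La}).

\begin{lemma}\label{planar}
If $M$ is a link exterior, there are a compact planar surface $F$, neither a sphere nor a disc, and a map $f\colon(F,\partial F)\to(M,\partial M)$ such that:
\begin{enumerate}
\item a simple closed curve with null-homotopic image bounds a disc in $F$;
\item a properly embedded arc whose image is homotopic into $\partial M$, fixing its ends, cuts off a disc from $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a curve in $\partial M$ meridional if it is a multiple, possibly zero, of a meridian. A longitude is null-homotopic in $S^3$. Hence there is a map of a planar surface with exactly one non-meridional boundary curve. Choose one with the fewest boundary curves. It is not a disc, because $\partial M$ is incompressible.

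Compressing along a curve that violates (1) would give a smaller example. So would compressing along an arc that violates (2) and joins two different boundary curves. If such an arc joins a boundary curve to itself, compression gives two smaller surfaces, and at least one of them has exactly one non-meridional boundary curve.
\end{proof}

\subsection{Proving a case is a link complement}\label{tools}

Let $d=2$ or $7$, and put $\omega=\sqrt{-2}$ or $\omega=\frac{1+\sqrt{-7}}2$ respectively. Then $O_d=\Z[\omega]$ and $\omega\ob=2$. In $\PSL(2,O_d)$ define
$$U(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\quad
V(\alpha)=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix},\quad
\sy ab=\begin{pmatrix}a&ab-1\\1&b\end{pmatrix},$$
and $V_z(\alpha)=U(z)V(\alpha)U(-z)$. We call $\sy ab$ a \emph{symbol}. Every matrix identity in \S\ref{remain} can be checked by multiplying out, or more quickly from $V(\pm1)=\sy{\pm1}{\pm1}$ and the rules
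\begin{gather}
U(\lambda)\sy abU(\mu)=\sy{a+\lambda}{b+\mu},\qquad \sy ab^{-1}=\sy{-b}{-a},\label{r1}\\
\sy ab\,\sy{\pm1-b}{c}=\sy{a\mp1}{c\mp1},\label{r2}\\
V(\alpha)=\sy\beta b\,\sy{\alpha-b}\beta\quad\text{if }\alpha\beta=2.\label{r3}
\end{gather}

Let $I=\id x$, with $O_d/I\cong\Z/n$ and $n\ge7$; then $\Gamma(I)$ is torsion-free. Let $\Gamma^0$ consist of the matrices that are lower triangular modulo $I$, and $\Gamma^1$ of those congruent to some $\pm V(\alpha)$. Reading off $\alpha$ gives a homomorphism $\varphi\colon\Gamma^1\to\Z/n$ with kernel $\Gamma(I)$. If $z\alpha\in I$, then $V_z(\alpha)\in\Gamma^1$ and $\varphi(V_z(\alpha))=\alpha$.

\begin{lemma}\label{gen}
Suppose that $O_d/I$ is local and $\ob$ is a unit in it. Then $\Gamma^0$ is generated by $U(I)$ and the symbols $\sy ab$ with $ab\equiv1$ modulo $I$.
\end{lemma}

\begin{proof}
The ring $O_d$ is Euclidean, so $\PSL(2,O_d)$ is generated by $J=\sy00$, $U(-1)$ and $U(-\omega)$. The cosets of $\Gamma^0$ are represented by $U(z)$ for all residues $z$, and $U(z)J$ for the non-units $z$. A Schreier generator outside $U(I)$ is either a symbol, or has the form $U(z)V(\alpha)U(-z')$ with $z$ a non-unit and $\alpha\in\{1,\omega\}$. For $\alpha=1$ this is again a symbol. For $\alpha=\omega$ it equals $\sy{z+\ob}{b}\sy{\omega-b}{\ob-z'}$ by \eqref{r3}. Both factors lie in $\Gamma^0$ when $b$ is inverse to the unit $z+\ob$.
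\end{proof}

By \eqref{r1}, it suffices to have symbols in $\Gamma^0$ which, together with their inverses, show every unit residue as a first entry.

Let $\Gamma(I)\le\Gamma\le\Gamma^0$, and let $P\cong\Z^2$ be a cusp subgroup of $\Gamma$. To \emph{kill} a primitive element of $P\cap\Gamma(I)$ is to divide $\Gamma$ by its normal closure. The effect on $\Gamma(I)$ is that of one Dehn filling on each cusp of $M$ above $P$. We use the same letters for elements and subgroups and for their images.

\begin{lemma}\label{fill}
Suppose that we fill some but not all cusps of $M$, and the image of $\Gamma(I)$ is abelian. Then $\Gamma(I)$ is a link group.
\end{lemma}

\begin{proof}
The filled manifold is compact and orientable, its boundary is a non-empty union of tori, and its fundamental group is abelian. By the Poincar\'e conjecture it is a solid torus or $T^2\times[0,1]$. Both are link exteriors, and $M$ is obtained by removing the cores of the fillings.
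\end{proof}

Now let $\Gamma\le\Gamma^1$, and let $f\in P$ be a primitive element such that $\varphi(f)$ generates $\varphi(P)$. Complete $f$ to a basis $f,e$ and choose $j$ with $\varphi(e)=j\varphi(f)$. Killing $ef^{-j}$ makes $P$ cyclic, generated by $f$. We call this \emph{absorbing $P$ along $f$}. Any subgroup that contained $f$ then contains $P$.

No cusp may be filled twice, so we need to tell cusps apart. For a cusp $a/c$ in lowest terms, the ideal $aO_d+I$ and the class of $ac$ modulo $a^2O_d+I$ are invariant under $\Gamma^0$. These invariants separate all the cusps of $\Gamma^0$ that we name.

\section{The remaining cases}\label{remain}

Table~\ref{tab} lists the seven levels, up to conjugation. In each case $\Gamma^0/\Gamma^1\cong(\Z/n)^*/\pm1$ is cyclic of order $k$, generated by the image of $g$.

\begin{table}[h]
\caption{The seven link groups.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
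\hline
$d$&$x$&$n$&$\omega$ mod $I$&$g$&$k$\\ \hline
$7$&$2\omega-1$&$7$&$4$&$\sy2\omega$&$3$\\
$7$&$\omega+2$&$8$&$6$&$V_{\omega^2}(1)$&$2$\\
$2$&$2\omega-1$&$9$&$5$&$V_{1+\omega}(1)$&$3$\\
$2$&$\omega+3$&$11$&$8$&$\sy\omega{\omega-1}$&$5$\\
$7$&$2\omega+1$&$11$&$5$&$\sy2{-\omega}$&$5$\\
$7$&$\omega+3$&$14$&$11$&see \S\ref{s14}&$3$\\
$7$&$3\omega-2$&$16$&$6$&$V_{\omega^2}(1)$&$4$\\ \hline
\end{tabular}
\end{table}

Put
$$A=V(1),\quad B=V(\omega),\quad C=V(\ob),\quad X=U(x),\quad Y=U(x\omega),\quad Z=U(x\ob).$$
For $d=7$ we have $A=BC$ and $X=YZ$. Let $P=\id{A,B}$ and $Q=\id{X,Y}$. For an element or subgroup $W$ write $W_i=g^iWg^{-i}$, and let $\zeta=g^k$, so that
$$W_{i+k}=\zeta W_i\zeta^{-1}.$$
The $P_i$ and $Q_i$, with $i$ taken modulo $k$, are $2k$ distinct cusps of $\Gamma^1$. Raising the index by one multiplies $\varphi$ by a unit $\rho$, the ratio of the diagonal entries of $g$.

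If $\Gamma^0$ is generated by $g$ and elements $W$ of $\Gamma^1$, then $\Gamma^1$ is generated by $\zeta$ and the $W_i$ for $k$ consecutive values of $i$. In the first six cases we fill until all these generators lie in one abelian subgroup $H$. A cusp is always left unfilled, so Lemma~\ref{fill} applies. Fillings are made in $\Gamma^1$ unless stated otherwise.

\subsection{$d=7$, $n=7$}\label{s7}

The symbols $A$, $g$, $A^{-1}g$ show that $\Gamma^0=\id{P,Q,g}$. We have
\begin{equation}\label{seven}
gC^{-1}X=ZA^{-1}g,\qquad gBX=AYg,\qquad (gZ^{-1})^3=1.
\end{equation}
These give $C_{i+1}^{-1}X_{i+1}=Z_iA_i^{-1}$, $B_{i+1}X_{i+1}=A_iY_i$ and $\zeta=Z_1Z_0Z_{-1}$.

Kill $Z_{-1}$, $Z_0$, $X_1$, and let $H=P_1$. For $i=0$ and then $i=-1$, the first relation gives $A_i\in H$. Absorb $P_i$ along $A_i$; the second relation then gives $Q_i\subset H$. Finally $\zeta=Z_1$, and the first relation for $i=1$ reads $\zeta C_{-1}^{-1}X_{-1}\zeta^{-1}=\zeta A_1^{-1}$. So $\zeta\in H$ and $Q_1\subset H$.

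\subsection{$d=7$, $n=8$}

The symbols $A$ and $g$ show that $\Gamma^0=\id{A,Q,g}$. The element $B'=V_{\omega^2}(\omega)$ commutes with $g$, and $R=\id{\zeta,B'}$ is a cusp subgroup of $\Gamma^1$. We have
$$B=Zg^{-1}Xg^{-1},\qquad B'=A^{-1}XA^{-1}Z,\qquad V_\omega(x)=AgA^{-1}XZg^{-1}.$$
These give $B_1=Z_1X_0\zeta^{-1}$, $B'=A_i^{-1}X_iA_i^{-1}Z_i$ and $V_\omega(x)=A_0A_1^{-1}X_1Z_1$.

Kill $X_0$, $Z_1$, $V_\omega(x)$, and let $H=P_1$. Then $\zeta=B_1^{-1}\in H$. Absorb $R$ along $\zeta$, so that $B'\in H$. The relations now give $X_1$, $A_0$, $Z_0\in H$ in turn.

\subsection{$d=2$, $n=9$}

Let $\pi=1+\omega$ and $\beta=V_{-\pi}(1)$. The symbols $A$, $g$, $\beta$ and the identity $\beta=Bg^{-1}Y^{-1}$ show that $\Gamma^0=\id{P,Q,g}$. The groups $R=V_\pi(\pi O_2)$ and $R'=V_{-\pi}(\pi O_2)$ are cusp subgroups of $\Gamma^1$, containing $\zeta$ and $\beta^3$ respectively. Put $m=V_\pi(\pi)$ and $m'=V_{-\pi}(\pi)$. We have
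$$AY=gB^{-1}X^{-1}g^{-1},\qquad m=AXBg^{-1}X^{-1}g,\qquad m'=Bg^{-1}X^{-1}gXA.$$
Since $m$ commutes with $g$, these give
$$A_iY_i=B_{i+1}^{-1}X_{i+1}^{-1},\qquad m=A_iX_iB_iX_{i-1}^{-1},\qquad m'_i=B_iX_{i-1}^{-1}X_iA_i.$$

Kill $X_0$, $X_1$, $Y_2$, and let $H=P_1$. Then $m=m'_1=A_1B_1\in H$. Absorb $R$ along $m$ and $R'_1$ along $m'_1$. Now $H$ contains $\zeta$ and $\beta_1^3$, hence also $P_4$ and $\beta_4^3$. The relations give
$$A_2=B_3^{-1},\qquad X_2=A_2^{-1}mB_2^{-1},\qquad Y_1^{-1}=A_2^{-1}mA_1,\qquad Y_3^{-1}=B_4A_3.$$
As $\beta_4^3=B_4Y_3^{-1}B_3Y_2^{-1}B_2Y_1^{-1}\zeta^{-1}$, it follows that $A_3B_3B_2A_2^{-1}\in H$.

Absorb $P_2$ along $A_2$, so that $B_2=A_2^j$ with $j\equiv5$ modulo $9$. The element just found becomes $A_3B_3^{2-j}$, whose $\varphi$-value is a unit. Absorb $P_3$ along it. Then $H$ contains $P_2$, $P_3$, $X_2$, $Y_1$ and $Y_3$.

\subsection{$d=2$, $n=11$}

Let $h=\sy2{\omega-2}$. We have
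\begin{gather*}
h=XBgY^{-1}g=AX^{-1}gBgX^{-1},\\
A=gBg(XY)^{-1}gBgBgY^{-1},\qquad A^{-1}=X^{-1}h^2Y^{-1}g.
\end{gather*}
The last two right-hand sides are $\sy{\omega+1}{2-\omega}\sy{-2}{2\omega}\sy{-\omega}{1-\omega}$ and $\sy{-\omega-1}{\omega-2}\sy2{-2\omega}\sy\omega{\omega-1}$, to which \eqref{r3} applies. The symbols $A$, $g$, $Bg$, $h$, $A^{-1}h$ show that $\Gamma^0=\id{P,Q,g}$. With indices, the identities read
\begin{align*}
(a_i)&\quad X_iB_iY_{i+1}^{-1}X_{i+2}=A_iX_i^{-1}B_{i+1},\\
(b_i)&\quad A_i=B_{i+1}(X_{i+2}Y_{i+2})^{-1}B_{i+3}B_{i+4}\zeta Y_i^{-1},\\
(c_i)&\quad A_i^{-1}=B_iY_{i+1}^{-1}X_{i+2}B_{i+2}Y_{i+3}^{-1}Y_{i+4}^{-1}\zeta.
\end{align*}

Kill $X_0$, $Y_1$, $X_2$, $Y_3$, $X_4$, and let $H=P_2$. Each relation below puts the element beside it into $H$. Where a cusp is named, we absorb it along that element, whose $\varphi$-value is non-zero.
$$\begin{array}{lll@{\qquad\qquad}lll}
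(a_2)&B_3&P_3&(c_0)&Y_4^{-1}\zeta&\\
(c_2)&B_4\zeta Y_0^{-1}&&(b_0)&Y_2&\\
(b_3)&B_1&P_1&(b_1)&X_3^{-1}B_4\zeta&\\
(a_0)&A_0^{-1}B_0&P_0&(a_3)&X_3&
\end{array}$$
The left column is read first. In particular $B_4\zeta\in H$. Next, $(c_4)$ and $(a_4)$ say that
$$A_4^{-1}=(B_4\zeta Y_0^{-1}X_1)B_1Y_2^{-1},\qquad B_4\zeta Y_0^{-1}X_1=A_4\zeta B_0.$$
Hence $A_4^2\zeta\in H$, and so $B_4A_4^{-2}\in H$. Absorb $P_4$ along this element. Then $H$ contains $\zeta$, $Y_0$, $Y_4$ and $X_1$.

\subsection{$d=7$, $n=11$}

Let $h=\sy\ob{1+\ob}$. We have
\begin{gather*}
gC=ZA^{-1}gX,\qquad h=X^{-1}gXA^{-1}gA,\\
hB^{-1}hXA^{-1}gX=1,\qquad B^{-1}hYhZ^{-1}g=1.
\end{gather*}
The symbols $A$, $g$, $A^{-1}g$, $h$, $B^{-1}h$ show that $\Gamma^0=\id{P,Q,g}$. Eliminating $h$, and using the first identity to simplify the last, we obtain
\begin{align*}
(a_i)&\quad C_{i+1}X_{i+1}^{-1}=Z_iA_i^{-1},\\
(b_i)&\quad X_{i+1}A_{i+1}^{-1}C_{i+2}X_{i+2}^{-1}X_{i+3}A_{i+3}^{-1}A_{i+4}X_{i+4}A_{i+4}^{-1}\zeta=1,\\
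(c_i)&\quad X_i^{-1}X_{i+1}A_{i+1}^{-1}X_{i+3}C_{i+3}^{-1}X_{i+3}A_{i+3}^{-1}\zeta X_iA_i^{-1}=1.
\end{align*}

Kill $Z_0$, $X_1$, $Z_2$, $X_3$, $X_4$. Then $C_1=A_0^{-1}$ and $C_3=A_2^{-1}$. Absorb $P_1$ and $P_3$ along these, so that $A_1\in\id{A_0}$ and $A_3\in\id{A_2}$. Relations $(c_3)$, $(b_1)$, $(b_0)$ give in turn
$$A_4^{-1}\zeta=A_3A_1A_0^{-1},\qquad A_1X_0=A_3^{-1}A_2^2X_2^{-1}A_0,\qquad \zeta=A_3X_2C_2^{-1}A_1.$$
Put $s=X_2A_2^{-1}A_3$ and $H=\id s$. After substitution, $(b_3)$ and $(b_4)$ become
$$A_1A_0^{-2}C_0=s^{-2},\qquad C_2^{-1}A_3^{-1}A_2^2=s^{-2}A_0s.$$
The left-hand sides are represented by primitive elements of $P_0$ and $P_2$. Their $\varphi$-values are $8$ and $5$, since $\rho=3$. Absorb $P_0$ and $P_2$ along them. Then $H$ contains $P_0,\dots,P_3$, and therefore $X_2$, $X_0$, $\zeta$ and $A_4$. It contains $C_4$ by $(b_2)$, and each $Z_i$ by $(a_i)$.

\subsection{$d=7$, $n=14$}\label{s14}

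Let $\delta=\sqrt{-7}$, and write $\tilde X$, $\tilde g$ for the elements $X$, $g$ of \S\ref{s7}. Our $\Gamma^0$ has index $3$ in the group $\Gamma^0$ of \S\ref{s7}, with transversal $1$, $\tilde X$, $E=\tilde XA$. Schreier's method gives as generators $P$, $Q$ and
\begin{gather*}
K=V_\delta(2),\quad L=V_\delta(\ob),\quad T=E\tilde XE^{-1},\quad T'=EXE^{-1},\\
g=E\tilde g\tilde X^{-1},\quad g'=\tilde gE^{-1},\quad g''=\tilde X\tilde g.
\end{gather*}
The groups $R=\id{K,L}$ and $\id{T,T'}$ are cusp subgroups of $\Gamma^1$, and each has three inequivalent translates under $g$. Rewriting \eqref{seven} gives
\begin{gather*}
g'L^{-1}T=XA^{-1}g',\qquad g''C^{-1}=XK^{-1}g,\qquad gL^{-1}Y=T'g'',\\
g'KL^{-1}Y=AX^{-1}g'',\qquad g''B=TT'^{-1}g,\qquad gL^{-1}T=KZ^{-1}g',\\
g'T'^{-1}gX^{-1}g''X^{-1}=1.
\end{gather*}
Kill $T'_0$, $T'_1$, $T'_2$. Then $g''=gL^{-1}Y$, $g'=AX^{-1}gK^{-1}$ and $T_i=X_iK_i^{-1}A_{i+1}$. The remaining relations become
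\begin{align*}
(a_i)&\quad Y_{i+1}=L_{i+1}X_iK_i^{-1}C_{i+1},\\
(b_i)&\quad X_{i+1}K_{i+1}^{-1}A_{i+2}K_{i+1}=K_{i+1}L_{i+1}X_iA_i^{-1},\\
(c_i)&\quad K_{i+1}=K_iZ_i^{-1}(A_iX_i^{-1})^2,\\
(d_i)&\quad \zeta=K_{i+2}K_{i+1}X_iA_i^{-1}X_iC_i^{-1}.
\end{align*}

Kill $X_0$, $X_1$, $Z_2$, and write $\hat W=K_1W_0K_1^{-1}$. Relation $(d_0)$ gives $A_3=K_2\hat AK_2^{-1}$. With $(d_1)$ it also gives $K_0^{-1}A_1C_1=A_0C_0K_1^{-1}$. We deduce
\begin{align*}
K_1L_1&=A_2\hat A&&\text{from }(b_0),\\
K_2A_1^{-1}&=K_1^{-1}C_2\hat A&&\text{from }(b_1),(a_1),\\
K_2A_1^{-1}&=L_1\hat A\hat C&&\text{from }(c_1),(a_0).
\end{align*}
Together these show that $\hat A\hat C=B_2^{-1}$.

Absorb $P_0$ along $A_0C_0$, so that $\hat A\in\id{B_2}$. Then $D=K_1L_1=A_2\hat A$ lies in $P_2$. Absorb $R_1$ along $D$. Now $P_2$ contains $R_1$ and $P_0$. The elements $D$ and $e=(K_1B_2)^{-1}$ are represented by a basis of the cusp subgroup $P_2$. Since $\rho\equiv2$ modulo $7$, their $\varphi$-values are $12$ and $1$. So we may kill $e^2D$. We also kill $L_2K_2^{-2}$, a conjugate of $V_\delta(-x)$.

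Put $s=K_2$, $r=s^2e$ and $H=\id r$. The relations above give
$$\zeta=se^{-1},\qquad A_1=es,\qquad X_2A_2^{-1}=r,\qquad A_4=\zeta A_1\zeta^{-1}=rs^{-1}.$$
Then $(c_2)$ gives $K_3=sr^{-2}$, and $(b_2)$ gives $K_3^2L_3=r^{-2}$. Absorb $R_3$ along $K_3^2L_3$. Now $s$ and $e$ lie in $H$, and hence so do $\zeta$, $P_0$, $P_2$, all $R_i$, $A_1$ and $X_2$. Finally $C_1\in H$ by $(d_1)$, and each $Y_i\in H$ by $(a_{i-1})$.

\subsection{$d=7$, $n=16$}

Put $w=\omega^2$, $\beta=V_{-w}(1)$, $\gamma=V_{\omega+2}(1)$, $m=V_w(\omega-2)$ and $\mu=m^2\zeta$. Then $R=\id{m,\mu}$ is a cusp subgroup of $\Gamma^1$, centralized by $g$. We have
\begin{align*}
\beta^{-1}&=BgY,&\gamma^{-1}&=Amg^2Y,\\
V_{-w}(\omega)&=X^{-1}\gamma^{-1}ZA^{-1},&V_{\omega+2}(\omega)&=Y^{-1}g^{-1}X\beta^{-1}X^{-1},\\
V_\omega(2\omega)&=AgZ^{-1}\gamma X\beta X^{-1},&V_\omega(\omega-2)&=CZ^{-1}\gamma.
\end{align*}
The symbols $A$, $g$, $\beta$, $\gamma$ show that $\Gamma^0=\id{P,Q,m,g}$. Here $\rho=9$.

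Put $h_i=Y_iA_im$, $f_i=X_{i-1}B_{i-1}X_i^{-1}$ and $D=CB^{-1}$. Conjugation by $Y$ takes $\gamma^{-1}$ to $h_0g^2$ and $V_{\omega+2}(\omega)$ to $f_0$. So the groups $S_i=\id{f_i,\,h_ih_{i+2}\zeta}$, for $i$ modulo $2$, are two further cusps of $\Gamma^1$, and
$$(a_i)\quad f_i=h_if_{i+2}h_i^{-1}.$$
Kill all $\Gamma^0$-conjugates of $V_\omega(x)=V_\omega(2\omega)V_\omega(\omega-2)$ and of $V_{-w}(x)=V_{-w}(\omega)^3\beta^{-2}$. The first gives
$$(b_i)\quad h_i=X_i\,(B^{-1}X^{-1}CX^{-1})_{i-1}\,m^{-1}\zeta^{-1}X_{i+2}^{-1}.$$
Kill $X_1$, $X_2$, $X_3$, $Z_0$ as well. The second, taken with index $-1$, then gives
$$(c)\quad \mu\,mC_1^{-1}Y_2B_2\zeta Y_{-1}A_{-1}=1.$$

By $(b_0)$ we have $A_0=D_{-1}\mu^{-1}$. By $(b_2)$ we have $h_2h_4\zeta=D_1m^{-1}A_0m$. Absorb $S_2$ along $f_2=B_1$. Then $m^{-1}A_0m=D_1B_1^j$ or its analogue $D_1^{-1}B_1^j$ would lie in $P_1$; precisely, the last relation gives $m^{-1}A_0m=D_1^{-1}B_1^j$ for some $j$. Absorb $P_1$ along this element and $P_0$ along $A_0$. Since $\varphi(B_0)=\varphi(B_1)=6$, we can choose the two slopes so that $mB_1m^{-1}=B_0=A_0^6$.

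Put $b=B_{-1}$ and $\kappa=(b\mu b)^{-1}$. Relation $(a_0)$ gives $X_0=bB_0^{-1}$, so $f_1=b$. Substituting $(b_2)$ and $(b_{-1})$ in $(c)$ gives $B_{-2}=b^{-1}m^{-1}$. Relation $(b_1)$ gives $h_1\zeta=D_{-1}\kappa m^{-1}$. Hence $(a_1)$ reads $b=\kappa m^{-1}b^{-1}\kappa^{-1}$, that is, $m=\mu\kappa$. In particular $\kappa$ commutes with $\mu$.

Absorb $S_{-1}$ along $f_{-1}=B_{-2}$. Since $h_{-1}h_1\zeta=D_{-2}\kappa D_{-1}\kappa m^{-1}$, the element $D_{-2}$ now lies in $\id{b,D_{-1},\mu}$. So do all the other generators. Put $s=b^{-1}\mu^{-1}$. Then $s^2=\kappa\mu^{-1}$ commutes with $\mu$, and hence with $b$. Therefore
$$\Gamma^1=\id{b,D_{-1},s},\qquad [b,D_{-1}]=[b,s^2]=1.$$

The cusps $P_{-1}=\id{b,D_{-1}}$ and $R$ are still unfilled, and $R$ has basis $sb^{-1},s^2$. The $\varphi$-values of $b$ and $s$ are $6$ and $14$, while that of $D_{-1}$ is odd. We finish in the index $4$ subgroup $\Gamma'=\varphi^{-1}(4\Z/16\Z)$. The cusp $R$ splits into four cusps of $\Gamma'$, namely $R$, $b^{-1}Rb$ and their conjugates by $D_{-1}$. In $\Gamma'$ kill
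$$(sb^{-1})s^{-4},\qquad (b^{-1}s)s^4,$$
and their conjugates by $D_{-1}$. As $(b^{-1}s)(sb^{-1})=s^2b^{-2}$, the group $\id{b,s}\cap\Gamma'$ becomes $\id{b^2}$, and so does its conjugate by $D_{-1}$. For the transversal $1,b,D_{-1},D_{-1}b$, every Schreier generator of $\Gamma'$ lies in one of these two groups or in $P_{-1}$. So $\Gamma'$ has become abelian, and Lemma~\ref{fill} applies.

\section{The final case}

\begin{lemma}\label{last}
The group $\Gamma(\id{1+3\sqrt{-2}})$ is not a link group.
\end{lemma}

Write $(p,q)$ for $p+q\sqrt{-2}$. A lattice point lies in $I$ exactly when $p+6q\equiv0$ modulo $19$. So the only non-zero elements of $I$ with $|p|,|q|\le5$ are $\pm(1,3)$ and $\pm(-5,4)$.

The group $\PSL(2,O_2)$ preserves a tessellation of $\H^3$ by ideal cuboctahedra and is transitive on its ideal vertices \cite{Ha}. The cells at $\infty$ cut a horosphere into the grid of rectangles with vertex set $O_2$. Horizontal sides lie in triangular faces and vertical sides in square faces. This gives coordinates on each cusp of $M$, up to translation. The map $z\mapsto-1/z$ reverses the edge $(0,\infty)$ and shows:
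\begin{itemize}
\item[$(*)$] Seen from the two ends of an edge, the four cells around it occupy quadrants related by $(p,q)\mapsto(-p,q)$.
\end{itemize}

We take the vertices of a cuboctahedron to be the permutations of $(\pm1,\pm1,0)$. Its edges form four equatorial hexagons. Two distinct non-adjacent vertices are of one of three kinds:
\begin{itemize}
\item a \emph{square pair}, opposite in a square face;
\item a \emph{hexagon pair}, two steps apart on an equatorial hexagon, with a unique common neighbour;
\item an antipodal pair.
\end{itemize}
Two distinct vertices share a coordinate plane exactly when they are a square or antipodal pair.

\begin{proof}[Proof of Lemma~\ref{last}]
Suppose that $M$ is a link exterior, and take $f\colon F\to M$ from Lemma~\ref{planar}.

\medskip\noindent\emph{Step 1: normal form.}
Make $f$ transverse to the edges and faces. The preimage of the faces consists of \emph{arcs}, and possibly closed curves. The arcs end on $\partial F$ or at $4$-valent \emph{crossings}, which are the preimages of edges. Each complementary \emph{region} maps into a truncated cuboctahedron in $\H^3$. An arc is a \emph{diagonal} if it joins a square pair. Minimize, in this order, the numbers of crossings, of diagonals, and of arcs and closed curves. Then:
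\begin{enumerate}
\item Every region is a disc, and no region or arc meets a rectangle twice. Otherwise Lemma~\ref{planar} gives a disc in $F$ that can be homotoped off the faces.
\item No arc joins an edge to itself, and no region meets both an edge and a rectangle at an end of that edge. Otherwise we could push $F$ across the edge, or slide the crossing off its end.
\item In no region is a diagonal of a square adjacent to an arc that joins the ends of an edge of that square. Nor is a region a bigon with diagonal sides. Otherwise pushing that triangle or bigon through the square would remove a diagonal, while creating only arcs parallel to edges.
\end{enumerate}
Collapse each boundary curve to a vertex, called a \emph{puncture}. The only bigons left are parallel to edges, and we collapse each to an arc. We obtain a cell decomposition of $S^2$ in which every region has at least three sides. The arcs have five types:
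\begin{itemize}
\item $\mathsf E$, joining the ends of an edge;
\item $\mathsf D$, a diagonal;
\item $\mathsf T$ and $\mathsf S$, joining a puncture to a crossing within a triangle or a square;
\item $\mathsf C$, joining two crossings.
\end{itemize}

Mark each end of an arc at a puncture by a point of the grid. For type $\mathsf E$ use the lattice point of the edge. Otherwise use the midpoint of the side that the arc meets. Each corner at a puncture then has a \emph{displacement} $(p,q)$ between its two marks. The displacements around a puncture sum to a non-zero element of $I$. A corner between two $\mathsf E$-arcs is \emph{horizontal}, \emph{vertical}, \emph{rising} or \emph{falling}, according as its displacement is $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ or $\pm(-1,1)$.

\medskip\noindent\emph{Step 2: weights.}
We measure angles in units of $\pi/12$. Give each corner at a crossing weight $6$. Give each corner at a puncture the weight
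$$\|(p,q)\|=\max\{|4p+6q|,\ 6|q|,\ |4p-2q|\}.$$
Horizontal, vertical, rising and falling corners thus weigh $4$, $6$, $10$ and $6$. A region is \emph{tight} if its sides are the edges of a triangular face or of an equatorial hexagon. A tight $k$-gon has total weight $12(k-2)$, because by $(*)$ the corners of the hexagon alternately rise and fall.

We shall move weight so that every vertex has at least $24$, while the weight of each $k$-gon, plus whatever it gives away, is at most $12(k-2)$. This is impossible: with $v$ vertices, Euler's formula gives $\sum12(k-2)=24(v-2)$.

Call a puncture \emph{deficient} if, in one orientation, its displacements sum to $(1,3)$ and all have $p,q\ge0$. Its weight is $22$. It receives $2$ more, by the first of these rules that applies.
\begin{itemize}
\item[(R1)] If it has a $\mathsf T$-arc, it takes $1$ from the region on each side of one such arc.
\item[(R2)] Otherwise exactly one of its corners has $p\ne0$. If it has an arc not of type $\mathsf E$, some corner beside that arc has $p=0$. It takes $2$ from the region at that corner.
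\item[(R3)] Otherwise one corner has displacement $(1,\epsilon)$ with $\epsilon\in\{0,1\}$, and the others are vertical. Let $\Delta$ be the region at that corner. If $\Delta$ is not tight, it takes $2$ from $\Delta$.

If $\Delta$ is tight, it takes $1$ along each of the two arcs at that corner, as follows. Let $w$ be the far end of the arc, and $\Delta'$ the region across the arc. The region $\Delta'$ has a vertical corner, so it is not tight. By $(*)$, in one orientation of $w$, the corners of $\Delta$ and $\Delta'$ at $w$ have displacements $(-1,\epsilon)$ and $(p',q')$ with $q'\ge0$. If $q'=0$, the unit comes from $\Delta'$. If $q'>0$, it comes from $w$.
\end{itemize}

\medskip\noindent\emph{Step 3: the vertices.}
Crossings have $24$. A deficient puncture never pays, so it has $24$.

Consider any other puncture with sum $(1,3)$. Its weight is $22$ plus the sum of the excesses
$$\|(p,q)\|-4p-6q\ \ge\ \max\{0,-4p,-8q\}.$$
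Some excess is at least $2$. Each payment is made beside a corner with $p=-1$ or $q\le-\frac12$. Such a corner has excess at least $4$, and lies beside at most two payments. So at least $24$ remains.

At any puncture, a payment is made at a lattice mark of a corner with $q\ne0$. A corner with $|q|=\frac12$ has only one lattice mark. Hence the payments total at most $2\sum|q|$. Since $\|(p,q)\|-2|q|\ge4\max\{|p|,|q|\}$, at least $24$ remains whenever the sum has a coordinate of absolute value at least $6$.

This leaves the sum $\pm(-5,4)$, which has norm $28$. We may assume that there are at least five payments. Payments occur only at the ends of maximal sequences of corners in non-tight regions, so at least three such sequences are involved. Each runs between lattice points and moves vertically. It therefore weighs at least $6$ and keeps at least $4$. Between these sequences are at least three corners of tight regions, each weighing at least $4$. Again $24$ remains.

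\medskip\noindent\emph{Step 4: the regions.}
Tight regions give nothing away, so consider one that is not tight. Label each end of each side by the norm of the vector from the centre of the rectangle to its mark. This label is $5$ or $3$ at a lattice point, $2$ on a vertical side, and $3$ on a horizontal side. Label ends at crossings by $3$.

Define the \emph{value} of a side to be $12$ minus its two labels, less a further $1$ for type $\mathsf T$ to cover (R1). By $(*)$ an $\mathsf E$-arc has one label $5$ and one label $3$. The values are
$$\mathsf E:4,\qquad \mathsf T:5,\qquad \mathsf C:6,\qquad \mathsf S:7,\qquad \mathsf D:8.$$
Define the value of a corner to be the sum of its two labels, minus its weight, minus what is taken there under (R2) and (R3). We must show that the values total at least $24$.

A rising corner has value at least $-2$. A vertical corner has value $2$. A horizontal corner has value at least $2$, because it gives either $2$ in the role of $\Delta$ or at most $1$ per side in the role of $\Delta'$. It cannot play both roles: in the first, the neighbouring corners at its puncture are vertical, and in the second, one of them belongs to a tight region. Every other corner has value at least $0$. This follows from the triangle inequality, except at the corners that give something away. At those, the labels exceed the weight by at least $2$.

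Suppose that all $k$ sides have type $\mathsf E$. By $(*)$ there are equally many rising and falling corners, say $j$ of each. The total is at least
$$4k-2j+2(k-2j)=6(k-j).$$
As $2j\le k$, we need only consider $k\le6$. Cycles of length $3$ are tight, and cycles of length $4$ are squares, with $j=0$. For $k=5$, having $j=2$ would put five edges forming a cycle on one hexagon. For $k=6$, having $j=3$ means that the region is tight. So $k-j\ge4$ in all other cases.

If all sides have type $\mathsf C$, they lie alternately in triangles and squares. There are then at least four, with total at least $24$.

In the remaining case, the boundary splits at punctures into \emph{runs} of $\mathsf E$-arcs and \emph{jumps}. A jump is a diagonal or a path through crossings. Rising corners are never adjacent, so a run of length $\ell$, with its inner corners, has value at least $4\ell-2\lfloor\ell/2\rfloor$. If $\ell\le4$ and the run does not lie on an equatorial hexagon, its value is at least $4\ell$. Indeed it then has a horizontal or vertical corner, and at most one rising corner. The jumps of value less than $24$ are:
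$$\begin{array}{lcl}
\mathsf D&8&\text{joins a square pair,}\\
\mathsf{TS}&12&\text{joins a hexagon pair,}\\
\mathsf{TCT}&16&\text{joins a square or antipodal pair,}\\
\mathsf{SCS}&20&\text{joins distinct vertices.}
\end{array}$$
We are done unless the jumps total less than $24$, which leaves six possibilities.
\begin{itemize}
\item \emph{One $\mathsf D$.} By Step 1(3), the run starts and ends with edges outside the square. These lead to two different vertices in one coordinate plane, so $\ell\ge4$. No equatorial hexagon contains a square pair, so the run has value at least $16$.
\item \emph{One $\mathsf{TS}$.} The common neighbour of the pair is an end of the crossed edge, so $\ell\ge3$ by Step 1(2). Three edges of a hexagon join antipodes, so the run has value at least $12$.
\item \emph{One $\mathsf{TCT}$.} The run has $\ell\ge2$ and does not join a hexagon pair. Its value is at least $8$.
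\item \emph{One $\mathsf{SCS}$.} The run has value at least $4$.
\item \emph{$\mathsf D$ and $\mathsf{TS}$.} They join pairs of different kinds, so there is a run, of value at least $4$.
\item \emph{Two $\mathsf D$'s.} The region is not a bigon, so there is a run. Diagonals stay in a coordinate plane and edges leave it. So either there are two runs, or there is one run joining a square or antipodal pair. Either way the runs have value at least $8$.
\end{itemize}
The total is always at least $24$. This gives the contradiction announced in Step 2.
\end{proof}

Together with \S\ref{remain}, this proves Theorem~\ref{main2}.

\begin{thebibliography}{BGR2}
\bibitem[Ag]{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000).
\bibitem[BGR]{BGR} M. D. Baker, M. Goerner and A. W. Reid, \emph{All principal congruence link groups}, arXiv:1802.01275.
\bibitem[BGR2]{BGR2} M. D. Baker, M. Goerner and A. W. Reid, \emph{Technical report: All principal congruence link groups}, arXiv:1902.04722.
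\bibitem[BR1]{BR1} M. D. Baker and A. W. Reid, \emph{Principal congruence link complements}, Ann. Fac. Sci. Toulouse Math. 23 (2014), 1063--1092.
\bibitem[BR2]{BR2} M. D. Baker and A. W. Reid, \emph{Principal congruence links: class number greater than $1$}, Exp. Math. 27 (2018).
\bibitem[Co]{Co} P. M. Cohn, \emph{A presentation of $SL_2$ for Euclidean imaginary quadratic number fields}, Mathematika 15 (1968).
\bibitem[FP]{FP} D. Futer and J. S. Purcell, \emph{Links with no exceptional surgeries}, Comment. Math. Helv. 82 (2007).
\bibitem[Go]{Go} M. Goerner, \emph{Regular tessellation link complements}, Exp. Math. 24 (2015).
\bibitem[Ha]{Ha} A. Hatcher, \emph{Hyperbolic structures of arithmetic type on some link complements}, J. London Math. Soc. 27 (1983), 345--355.
\bibitem[La]{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).
\bibitem[Sw]{Sw} R. G. Swan, \emph{Generators and relations for certain special linear groups}, Adv. Math. 6 (1971).
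\end{thebibliography}

\end{document}
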